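\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bdd}{\partial}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gO}{\mathsf{O}}
\newcommand{\gI}{\mathsf{I}}

\begin{document}

\title{Heegaard surfaces of Seifert fibered and spherical orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A strongly irreducible Heegaard surface of an irreducible Seifert fibered $3$-orbifold is vertical or horizontal, unless it lies in a ball. This gives a version of Waldhausen's theorem for every finite group $G$ of orientation-preserving symmetries of $S^3$: each invariant Heegaard splitting thins to a standard one, of genus at most $|G|+1$.
\end{abstract}

\maketitle

\section{Introduction}

Few $3$-manifolds and knots have had all of their Heegaard or bridge surfaces determined. Waldhausen \cite{Wa} did this for $S^3$, Bonahon and Otal \cite{BO} for lens spaces, and Hayashi and Shimokawa \cite{HS} for the unknot. Scharlemann and Tomova \cite{ST}, extending Otal's theorem on bridge spheres \cite{Ot}, did it for $2$-bridge knots.

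These four theorems are instances of one problem. If a finite group $G$ acts on $S^3$ preserving orientation, the Heegaard splittings with $G$-invariant handlebodies correspond to the Heegaard splittings of the orbifold $S^3/G$ \cite{Zi}. The theorems above concern the trivial group, a cyclic group acting freely, a group of rotations about one circle, and a dihedral group. One would like to know the answer for every $G$. Free actions are covered by the work of Boileau and Otal \cite{BoO} and of Moriah and Schultens \cite{MS} on Seifert manifolds (see \cite{Pe} for non-orientable bases). Actions with a fixed point are treated in \cite{HS} and \cite{TT1}, and invariant surfaces of genus $g$ with $|G|>4(g-1)$ in \cite{WWZZ}. Among links with Seifert fibered double branched cover, the bridge surfaces of torus knots are known by Ozawa \cite{Oz} and Zupan \cite{Zu}, and the $3$-bridge spheres of Montesinos links by Jang \cite{Ja}. The manifold proofs do not simply pass to quotients; even Haken's lemma fails equivariantly \cite{Ta}.

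We will show that a strongly irreducible Heegaard surface of any irreducible Seifert fibered orbifold is vertical or horizontal, unless it lies in a ball (Theorem \ref{thm:main}). The base may have cone points, mirrors, corners and boundary. From this we obtain the strongly irreducible Heegaard surfaces of every spherical orbifold, fibered or not (Theorem \ref{thm:sphere}). Their preimages in $S^3$ have genus at most $|G|+1$, which is sharp. Every other Heegaard surface reduces to one of these, or to a sphere, by the thinning moves of Taylor and Tomova \cite{TT2}. We also obtain the analogue of \cite{ST} for Montesinos knots with three tangles (Corollary \ref{cor:mont}); in particular, all of their non-minimal bridge spheres are perturbed. As in \cite{MS}, we do not decide which of the standard surfaces are isotopic to one another, or which of them can be simplified further.

The proof confines the compressions of the Heegaard surface to a neighborhood of one fiber and then examines that neighborhood. Its tools descend from the sweep-outs of Rubinstein and Scharlemann \cite{RS}. Lemma \ref{lem:ball} follows Rieck's proof of Waldhausen's theorem \cite{Ri}. Lemmas \ref{lem:link} and \ref{lem:cut} are orbifold versions of ideas of Bachman \cite{Ba} and of Bachman, Schleimer and Sedgwick \cite{BSS}. Pairs of boundary compressions along a torus are analyzed in \cite{BDS}, and the related double saddles in \cite{Jo}. The inequality $d\le m$ below is modelled on Sedgwick's criterion for horizontal splittings of manifolds \cite{Se}.

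\section{Definitions and Notation}

An orbifold $\OO$ is compact, connected, orientable and $3$-dimensional. We view it as a manifold containing a properly embedded graph $\Gamma$, the singular set, with trivalent interior vertices and with weights on its edges and circles. An arc or circle not in $\Gamma$ has weight one. Surfaces are orientable, properly embedded and transverse to $\Gamma$, and the points of $\Gamma$ on a surface are its {\em punctures}. Isotopies preserve $\Gamma$, and $\chi$ is the orbifold Euler characteristic. See \cite{BMP} for background.

A {\em (punctured) disk} is a disk with at most one puncture. A simple closed curve on a surface $S$ is {\em essential} if it bounds no (punctured) disk in $S$. A {\em c-disk} for $S$ is a (punctured) disk that meets $S$ exactly in its boundary, an essential curve. We call $S$ {\em incompressible} if it has no c-disk. A {\em ball} is the quotient of a $3$-ball by a finite group of rotations. The orbifold is {\em irreducible} if it contains no bad $2$-suborbifold and every spherical one bounds a ball. Two (punctured) disks that meet exactly in their boundary then have the same number of punctures and cobound a ball, so the usual innermost disk arguments are available.

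A {\em Heegaard surface} is a closed connected surface $H$ dividing $\OO$ into two orbifold compression bodies $A$ and $B$. Each is built from balls and a collar of part of $\bdd\OO$ by attaching $1$-handles, whose cores may lie in $\Gamma$; see \cite{Zi,Ta}. A bridge surface for a link is an example. Whenever a surface divides an orbifold into two sides, we call the sides $A$ and $B$. The surface is {\em strongly irreducible} if it has c-disks on both sides and any two on opposite sides intersect. For bridge surfaces this is the c-weak incompressibility of \cite{ST}. Neither being a Heegaard surface nor being strongly irreducible depends on the weights.

Let $\pi\colon\OO\to\Omega$ be a Seifert fibration. The fibers over the mirrors of $\Omega$ are intervals with their ends on $\Gamma$, and the other fibers are circles. Each interior fiber $f$ has a standard fibered neighborhood $V$, which in both cases we call a {\em fibered solid torus}. If $f$ is a circle then $T=\bdd V$ is a torus. If $f$ is an interval then $V$ is a rational tangle whose two strands have weight two and are joined by $f$. In that case $T$ is a {\em pillow}, a sphere with four punctures of weight two, and is double covered by a torus. Essential curves in $T$ are classified by their slopes. We write $\Delta$ for the intersection number of slopes on the torus $T$ or on the double cover of the pillow. Let $\mu$ be the slope of a {\em meridian disk}, which crosses $f$ once, and let $\varphi$ be the slope of the circle fibers in $T$. The {\em multiplicity} of $f$ is $m=\Delta(\varphi,\mu)\ge1$, and its weight is denoted $w$. The fiber is {\em exceptional} if $m>1$, and {\em generic} if it is a circle with $m=w=1$.

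A {\em strip} is an unpunctured annulus or a disk with two punctures of weight two. An arc in a strip or (punctured) disk is {\em essential} if it cuts off no unpunctured disk. We use two standard facts; see \cite{BS,BMP}.

\begin{itemize}
\item[(F1)] An incompressible surface in $V$ with essential boundary curves and no spherical component consists of meridian disks and of strips parallel into $T$.
\item[(F2)] Let $W$ be Seifert fibered. A surface transverse to the fibers is $\pi_1$-injective. If $\bdd W\ne\emptyset$, then $W$ is irreducible and its circle fibers have infinite order. If $W$ is irreducible, then an incompressible surface with essential boundary curves, no component of which is spherical, a (punctured) disk or a boundary parallel strip, can be isotoped to be a union of fibers or to be transverse to the fibers.
\end{itemize}

Suppose $W$ is irreducible, $\bdd W$ consists of tori and pillows, and $S$ divides $W$ into two sides. Assume that $\bdd S$ is essential in $\bdd W$, and that $S$ is connected or has no closed component. A {\em $\bdd$-compressing disk} is an unpunctured disk $D$ whose boundary is the union of the arc $D\cap S$ and an arc $a=D\cap\bdd W$, where $a$ is essential in one of the strips $R$ into which $\bdd S$ cuts $\bdd W$. A {\em compression} is a c-disk or a $\bdd$-compressing disk.

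Cutting $R$ along $a$ leaves one disk or two once-punctured disks. Adding copies of $D$ to these and pushing into $W$ gives the {\em derived disks} of $D$. They lie on the same side as $D$, and their boundaries lie in a small neighborhood of $(D\cap S)\cup\bdd R$. Either one of them is a c-disk, or the component of $S$ that meets $D$ is a strip, parallel to $R$ through a region otherwise disjoint from $S$. We call such a component an {\em outermost strip}.

\section{Vertical and horizontal surfaces}\label{sec:standard}

We begin with the pieces that can occur near a single fiber. Let $c\subset T=\bdd V$ be a multicurve of slope $\sigma$ that cuts $T$ into exactly two strips. Thus $c$ is two curves in a torus or one curve in a pillow. Choose disjoint essential arcs $a$ and $b$, one in each strip, and surger $c$ along both. The result $c'$ has one of three forms.

\begin{itemize}
\item[(h1)] $T$ is a torus, and $c'$ is two curves of a slope $\sigma'$ with $\Delta(\sigma,\sigma')=1$.
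\item[(h2)] $T$ is a pillow and the ends of $a$ and $b$ are unlinked in $c$. Then $c'$ is one curve of a slope $\sigma'$ with $\Delta(\sigma,\sigma')=1$, together with two curves that bound once-punctured disks.
\item[(h3)] $T$ is a pillow and the ends are linked. Then $c'$ is one curve of a slope $\sigma'$ with $\Delta(\sigma,\sigma')=2$.
\end{itemize}

Any two pairs $(a,b)$ of the same form differ by twists in the strips, half twists being allowed in a twice-punctured disk.

Place the trace of the surgery in a collar of $T$, with $c$ on $T$. If $\sigma'=\mu$, cap off $c'$ with meridian disks and, in (h2), with two once-punctured disks parallel into $T$. We call the result a {\em helicoid}. In the three cases it is an annulus crossing $f$ twice, a twice-punctured disk that also crosses $f$ once, and a once-holed torus crossing $f$ once. The Euler characteristics are
\begin{equation}\label{eq:chi}
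-2+\frac2w,\qquad -1+\frac1w,\qquad -2+\frac1w.
\end{equation}
A helicoid has disjoint $\bdd$-compressing disks on opposite sides, lying in the collar and meeting $T$ in $a$ and $b$. When $w=1$, the helicoids of the first two kinds are exactly the strips that are parallel into $T$ on both sides.

If $\sigma\ne\varphi$, put $d=\Delta(\varphi,\sigma)$. Identify $T$, or its double cover, with $\mathbb R^2/\mathbb Z^2$ so that $\sigma=\infty$. The other slopes are then rational numbers.

\begin{lemma}\label{lem:rotate}
Suppose $\sigma\ne\varphi$ and $c$ is transverse to the fibers. If $|\varphi-\sigma'|<1/\Delta(\sigma,\sigma')$, then $a\cup b$ can be isotoped, keeping its ends on $c$, so that $a$ and $b$ lie in distinct circle fibers. This applies in particular if $\sigma'=\mu$ and $d>m$.
\end{lemma}

\begin{proof}
Take the fibers to be straight, and lift $c$ to vertical lines at distance $1/2$ from one another. The lifts of $a$ and $b$ can be drawn as segments of slope $\sigma'$ whose ends alternate along each line at equal intervals $1/(2\Delta(\sigma,\sigma'))$. In (h2), each arc runs close to a segment from $c$ to a puncture and back, and we count its two nearby ends as one. Now turn all segments about their midpoints until they have slope $\varphi$. The ends of $a$ move relative to those of $b$ by $|\varphi-\sigma'|/2$, so no two collide. For the last sentence, note that $m=d\,\Delta(\sigma,\mu)\,|\varphi-\mu|$.
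\end{proof}

A closed connected separating surface $H\subset\OO$ is {\em vertical} if it has one of the following forms.

\begin{itemize}
\item[(V1)] $H$ is a union of fibers.
\item[(V2)] $H$ is obtained by attaching one tube to a union of fibers $\pi^{-1}(\Lambda)$, where $\Lambda\subset\Omega$ is a $1$-manifold. The core of the tube is a lift of an embedded arc $\lambda$ that meets $\Lambda$ exactly in its ends. Both $\Lambda$ and $\lambda$ miss the cone points and corners. Either $\lambda$ misses the mirrors, or it lies in a mirror and its lift lies in $\Gamma$.
\item[(V3)] $H$ meets a fibered solid torus $V$ in a helicoid and is a union of fibers outside $V$.
\end{itemize}

It is {\em horizontal} if it meets a fibered solid torus $V$ in a helicoid and is transverse to the fibers outside $V$. The numbers $d$ and $m$ of a horizontal surface are those of this helicoid.

In (V2), the meridian of the tube is a c-disk on one side. On the other side lies $\pi^{-1}(\lambda)$ with the tube removed. If $\lambda$ misses the mirrors, this is a c-disk, the {\em dual disk}. Compressing along it gives another union of fibers, so the description is symmetric in the two sides. If $\lambda$ lies in a mirror, it is a bridge disk for an arc of $\Gamma$, and its frontier is a c-disk. In either case we have c-disks on both sides that miss the exceptional fibers.

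\medskip

{\bf Example:} Let $\Gamma$ be the $(p,q)$ torus knot, $1<p<q$, regarded as a fiber in $S^3$. The horizontal surface whose helicoid lies at the fiber of multiplicity $q$ is the $p$-bridge sphere; it has $d=p$ and $m=q$. The other exceptional fiber gives a $q$-bridge sphere, with $d>m$.

\begin{lemma}\label{lem:chi}
A vertical surface has $\chi(H)\ge-2$. For a horizontal surface, $d$ is at least the multiplicity of every fiber outside $V$, and if $d\le m$ then $\chi(H)\ge 2d\chi(\Omega)-2$.
\end{lemma}

\begin{proof}
A union of fibers has $\chi=0$, so the first statement follows from (\ref{eq:chi}) and the fact that a tube lowers $\chi$ by at most $2$.

Suppose $H$ is horizontal. A generic fiber outside $V$ meets $H$ in $2d$ points. Consider a fiber of multiplicity $m_1$ outside $V$. If it is a circle, $H$ meets its neighborhood in at least two meridian disks, each meeting a generic fiber $m_1$ times. If it is an interval, there is at least one meridian disk, meeting a generic fiber $2m_1$ times. So $d\ge m_1$.

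The surface $H-V$ covers $\Omega-\pi(V)$ with degree $2d$, and $\chi(\pi(V))$ is $1/(mw)$ or $1/(2mw)$ according as $f$ is a circle or an interval. By (\ref{eq:chi}), the difference $\chi(H)-2d\chi(\Omega)$ equals
\[
-2+\frac2w\Big(1-\frac dm\Big),\qquad -1+\frac1w\Big(1-\frac dm\Big),\qquad -2+\frac1w\Big(1-\frac dm\Big)
\]
in the three cases.
\end{proof}

Surfaces that are not strongly irreducible will be handled by two known theorems. A {\em multiple Heegaard surface} consists of disjoint {\em thin} surfaces, together with a Heegaard surface, called {\em thick}, for each piece into which they cut $\OO$. One such surface {\em thins} to another if they are related by a sequence of the simplifying moves of \cite{TT2}: generalized destabilization, unperturbing, undoing a removable arc, untelescoping and consolidation.

\begin{thm}[{\cite[Section 6 and Theorem 7.6]{TT2}; see also \cite{Ta}}]\label{thm:thin}
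Every Heegaard surface of a closed irreducible orbifold thins to a multiple Heegaard surface with the following properties. No thick surface has disjoint c-disks on opposite sides in its piece. Every thin surface is incompressible and does not bound a ball.
\end{thm}

\begin{thm}[\cite{To}]\label{thm:tomova}
Suppose a bridge surface $Q$ for a knot $K\subset S^3$ has disjoint c-disks on opposite sides. Then $Q$ is stabilized, meridionally stabilized or perturbed, or $K$ is removable, or the exterior of $K$ contains an essential surface whose boundary is empty or meridional.
\end{thm}

The terms in the second theorem are those of \cite{ST}.

\section{Positioning a strongly irreducible surface}

In the first two lemmas, $H$ is a strongly irreducible Heegaard surface of an irreducible orbifold $\OO$.

\begin{lemma}\label{lem:ball}
If $H$ lies in a ball, then $\OO$ is a union of two balls, and $H$ is a four-punctured sphere or a torus with at most two punctures.
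\end{lemma}

\begin{proof}
Let $N$ be the ball. Its complement lies in a compression body, which is irreducible, so the complement is a ball too. An innermost disk argument puts a c-disk from each side into $N$. Regard $N$ as a cone on $\bdd N$, with the cone point off $H$ and these disks. By shrinking the disks we obtain a generic isotopy $H_s$ in $N$, missing the cone point, such that $H_0$ has a c-disk in $A$ lying in a level sphere, and $H_1$ has one in $B$.

Label $s$ with $A$ if some transverse curve of intersection of $H_s$ with a level sphere bounds a c-disk in $A$, and likewise with $B$. The labels are open conditions and no $s$ has both, so some $s$ has neither. Every curve in a level sphere bounds a (punctured) disk there. An innermost disk argument therefore shows that all transverse level curves are inessential in $H_s$.

Cut $H_s$ along regular levels that separate its tangencies and punctures by height. The pieces form a tree. Directing each edge away from the (punctured) disk that its curve bounds, we find a piece whose complement consists of (punctured) disks. By genericity this piece contains at most two saddles and punctures in all. So it is a twice-holed torus without punctures, or it is planar with at most four boundary curves and punctures in all. Since $H$ contains an essential curve, the lemma follows.
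\end{proof}

\begin{lemma}\label{lem:link}
Suppose $H$ does not lie in a ball. Let $L$ be a link disjoint from $\Gamma$ whose exterior $W$ is irreducible. Then $H$ can be isotoped so that $S=H\cap W$ is strongly irreducible in $W$ and has the following property.
\begin{itemize}
\item[$(*)$] If $S$ has disjoint compressions on opposite sides, then both are $\bdd$-compressing disks incident to the same component $\alpha$ of $L$, and $|H\cap\alpha|=2$.
\end{itemize}
\end{lemma}

\begin{proof}
A {\em position} is a surface $P$ isotopic to $H$ and transverse to $L$, with its sides labelled, considered up to isotopies that preserve $L$. By a c-disk of $P$ we mean a c-disk in $W$ for $P\cap W$. A $\bdd$-compressing disk extends to a bridge disk for an arc of $L-P$, and the frontier of a neighborhood of a bridge disk is a c-disk. Call $P$ {\em good} if $P\cap W$ is strongly irreducible and no two bridge disks on opposite sides intersect in just one point of $L$. A good position satisfies $(*)$. Indeed, disjoint compressions on opposite sides give disjoint c-disks unless they extend to bridge disks with a common end, and these must then share both ends. Suppose there is no good position.

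Let $E$ be a c-disk of $P$. If $\bdd E$ is inessential in the closed surface $P$, it bounds a (punctured) disk $D_E\subset P$ that meets $L$. The ball bounded by $D_E\cup E$ does not contain the rest of $P$. So $P_E=(P-D_E)\cup E$ is a position with fewer points on $L$.

We assign a value $v(P)$ to each position, by induction on $|P\cap L|$. If $P$ has no c-disk, its value is $P$ itself. Otherwise choose a c-disk $E$ and put $v(P)=v(E)$. Here $v(E)$ is the label of the side containing $E$ if $\bdd E$ is essential in $P$, and $v(E)=v(P_E)$ if it is not.

\medskip
{\bf Claim:} $v(E)$ does not depend on $E$.
\medskip

First let $E$ and $E'$ be disjoint. If both boundaries are essential in $P$, the disks lie on the same side, since $H$ is strongly irreducible. If only $\bdd E'$ is essential, then $E'$ survives as a c-disk of $P_E$ on the same side, so $v(P_E)=v(E')$. Suppose both are inessential. If $D_E$ and $D_{E'}$ are disjoint, then $(P_E)_{E'}=(P_{E'})_E$ and the values agree. Otherwise, say $D_{E'}\subset D_E$. In $P_{E'}$ the curve $\bdd E$ bounds $D=(D_E-D_{E'})\cup E'$. If $D$ meets $L$, then $(P_{E'})_E=P_E$. If not, $D\cup E$ bounds a ball in $W$, which cannot contain the rest of the surface, and $P_{E'}=P_E$. Again the values agree.

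Next let $E$ and $E'$ be the frontiers of bridge disks on opposite sides that intersect in just one point of $L$. Pushing $P$ across either bridge disk cancels the same perturbation of $L$, so $P_E=P_{E'}$.

Finally, any two c-disks on the same side are joined by a sequence in which consecutive disks are disjoint. This is the usual argument: remove circles of intersection, then surger one disk along an outermost unpunctured subdisk of the other. The two resulting disks have at most one puncture between them, so one of them is a c-disk.

Since $P$ is not good, either all its c-disks lie on one side, or a pair of one of the first two kinds connects the two sides. This proves the claim.

\medskip

When a generic isotopy passes through a tangency with $L$, the positions before and after are $P$ and $P_E$, in some order, where $E$ is the frontier of a bridge disk. So all positions have the same value. But a c-disk for $H$ on either side can be shrunk until it misses $L$, so both $A$ and $B$ occur as values. This is a contradiction.
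\end{proof}

For the next lemma, let $W$ and $S$ be as in the definition of $\bdd$-compressing disks. Assume that $S$ has c-disks on both sides and is not a closed surface in a ball. Let $Q\subset W$ be a disjoint union of (punctured) disks and strips, such that no essential curve in $Q$ bounds a (punctured) disk in $W$, and such that $\bdd Q$ meets $\bdd S$ minimally. Call a compression of $S$ {\em visible} if its boundary misses $Q$.

\begin{lemma}\label{lem:cut}
After an isotopy of $S$ rel $\bdd S$, one of the following holds.
\begin{itemize}
\item[(a)] $S$ has disjoint compressions on opposite sides.
\item[(b)] Every component of $S\cap Q$ is essential in $Q$, and $S$ has visible compressions on both sides or on neither.
\end{itemize}
\end{lemma}

\begin{proof}
Call a component of $S\cap Q$ {\em trivial} if it is a circle that is inessential in $S$. It is then inessential in $Q$ as well, and its two (punctured) disks have the same number of punctures. Call a component {\em bad} if it is inessential in $Q$ but not trivial. We make two observations.

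First, whether a side has a visible compression depends only on the nontrivial components, up to isotopy in $S$. Deleting some of them cannot destroy a visible compression.

Second, if there is a bad component, then some component equals $D\cap S$ for a compression $D$. To see this, take an innermost bad circle in $Q$ or, if there is none, an outermost bad arc. Remove the trivial circles from the disk it cuts off by cut and paste. In the case of an arc, the minimality of $|\bdd Q\cap\bdd S|$ makes the result a $\bdd$-compressing disk. Pushing $\bdd D$ slightly off $Q$ makes $D$ visible.

A c-disk can be shrunk until it misses $Q$. So there is a generic isotopy of $S$ rel $\bdd S$ that starts with a visible compression in $A$ and ends with one in $B$. At finitely many critical times, $S$ has a single center or saddle tangency with $Q$, or passes over a single puncture of $Q$.

\medskip
{\bf Claim:} At some noncritical time there are visible compressions on both sides or on neither.
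\medskip

If not, then just before some critical time they occur only in $A$, and just after it only in $B$. Realize the two intersection patterns by two parallel copies of $Q$. If either pattern has a bad component, the compression from the second observation is visible for both copies, a contradiction. So neither has one.

The essential arcs and curves of $S\cap Q$ in a strip are all parallel. A saddle between two of them, or from one to itself, produces an inessential component, and so does passing over a puncture. Hence the change involves a trivial circle $\gamma$. If $\gamma$ bounds an unpunctured disk, the other components involved are trivial or are isotopic to each other in $S$. If $\gamma$ bounds a once-punctured disk, a count of punctures in $Q$ shows that at most one component involved is nontrivial. In either case the nontrivial components of one pattern form, up to isotopy, a subset of those of the other. By the first observation, that pattern has visible compressions on both sides. This proves the claim.

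\medskip

Consider such a time. If there is a bad component, the compression $D$ is visible, so there is a visible compression on the other side too. It misses $D\cap S\subset Q$, and (a) holds. Otherwise remove the trivial circles by isotopies across balls, beginning with one that is innermost in $Q$. By the first observation, (b) then holds.
\end{proof}

\section{Seifert fibered orbifolds}

Call a $\bdd$-compressing disk in a fibered solid torus {\em fibered} if its arc in $T$ lies in a circle fiber. In the next lemma, $\bdd S$ is either a union of fibers or transverse to the fibers.

\begin{lemma}\label{lem:bands}
Let $S$ be a strongly irreducible surface in a fibered solid torus $V$, with boundary slope $\sigma$, no closed component and no outermost strip. Suppose $S$ has disjoint $\bdd$-compressing disks on opposite sides. Then one of the following holds.
\begin{itemize}
\item[(i)] $S$ is a helicoid.
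\item[(ii)] $\sigma=\varphi$, and $S$ is isotopic rel $\bdd S$ to a union of fibers with one tube attached as in {\rm (V2)}.
\item[(iii)] $\sigma\ne\varphi$, and $S$ has disjoint fibered $\bdd$-compressing disks on opposite sides.
\end{itemize}
\end{lemma}

\begin{proof}
Let the two disks meet $T$ in arcs $a$ and $b$, lying in strips $R_a$ and $R_b$. Choose a collar $C$ of $T$ containing both disks, so that $S\cap C$ is the trace of surgery on $\bdd S$ along $a\cup b$. Let $T'$ be the inner boundary of $C$ and let $S'$ be the rest of $S$.

Each of the two disks has a derived c-disk in $C$. By strong irreducibility, $R_a$ and $R_b$ have a boundary curve in common, and no curve in $S'$ bounds a c-disk for $S$. So any curves of $\bdd S'$ that are inessential in $T'$ bound (punctured) disks in $S'$ parallel into $T'$. Absorb these {\em caps} into $C$. What remains of $S'$ is incompressible, so by (F1) it consists of meridian disks and strips.

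\medskip
{\bf Case 1:} $R_a\cup R_b\ne T$.
\medskip

The two strips share exactly one curve, and one of them, say $R_b$, is an annulus. Suppose $\sigma\ne\varphi$. Move $a$ into a fiber, carrying along the end of $b$ on the common curve. Then slide the other end of $b$ until $b$ too lies in a fiber. This gives (iii).

Suppose $\sigma=\varphi$. If $R_a$ is an annulus, the surgery turns three parallel curves into one. Compressing $S\cap C$ along the derived disk of $a$ leaves a strip parallel to $R_a$ and some product annuli. We recover $S\cap C$ by attaching a tube along $b$, pushed into $C$. If $R_a$ is a twice-punctured disk, the surgery turns two curves into two circles that have been capped. Compress along that derived disk of $a$ whose boundary meets $b$. This leaves strips parallel to $R_a$ and to $R_a\cup R_b$, and some product annuli. We recover $S\cap C$ by a tube along an arc of $\Gamma$ between the two strips. In both cases $S'$ consists of strips of slope $\varphi$, so (ii) holds.

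\medskip
{\bf Case 2:} $R_a\cup R_b=T$.
\medskip

The pair $(a,b)$ has one of the forms (h1), (h2), (h3). If $S'$ consists of meridian disks, then $S$ is a helicoid. Otherwise $S'$ is a single strip, parallel to one of the two strips of $T'-\bdd S'$. We may assume that this strip lies on the same side of $S$ as $R_a$. Compress $S$ along the derived disks of $b$, omitting in (h2) the one that is parallel to a cap. The outer part of the result is a strip parallel to $R_b$. The inner part is the union of $S'$ with a copy of the other strip of $T'-\bdd S'$, so it is a closed surface $T''$ parallel to $T$. Thus $S$ is obtained by joining the outer strip to $T''$ by tubes that run straight across the collar between them. There is one ordinary tube in (h1), one tube along $\Gamma$ in (h2), and there are two tubes along $\Gamma$ in (h3).

The last of these is impossible. The product region between the strip and $T''$ contains an unpunctured disk $D$ that runs once over each tube. It meets the meridian $E$ of one tube in a single point. Two copies of $D$, banded together along $\bdd E$, form a c-disk disjoint from $E$ and on the opposite side.

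So there is one tube, and if $\sigma=\varphi$ we have (ii). Suppose $\sigma\ne\varphi$. A twist in $R_a$, or a half twist if $T$ is a pillow, extends over the region between $T$ and $T''$ and preserves $S$. This region contains both $\bdd$-compressing disks, and the twist changes $\sigma'$ by one. Hence we can choose the disks so that $|\varphi-\sigma'|<1$. Lemma \ref{lem:rotate} then gives (iii).
\end{proof}

\begin{thm}\label{thm:main}
Let $H$ be a strongly irreducible Heegaard surface of an irreducible Seifert fibered orbifold $\OO$. If $H$ does not lie in a ball, then it is isotopic to a vertical surface or to a horizontal surface with $d\le m$.
\end{thm}

\begin{proof}
Let $L$ be the union of two generic fibers, with fibered neighborhood $N(L)$ and exterior $W$. Position $H$ by Lemma \ref{lem:link} and put $S=H\cap W$. We will use the following observation several times.

\begin{itemize}
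\item[$(\dagger)$] Suppose $H$ is transverse to the fibers outside a fibered solid torus $V$, and $\alpha$ is a component of $L$ outside $V$. Then a fibered $\bdd$-compressing disk for $H\cap V$ that misses $N(L)$ extends to a $\bdd$-compressing disk for $S$ incident to $\alpha$. Disjoint disks on opposite sides extend to disjoint disks.
\end{itemize}

Indeed, we may assume that the arcs lie in distinct fibers. Join these fibers to $\bdd N(\alpha)$ by disjoint annuli in $W-V$ that are unions of fibers. The surface $H$ cuts the annuli into rectangles, and we add the adjacent rectangle to each disk.

We first show that $H$ is vertical or horizontal.

\medskip
{\bf Case 1:} $S$ has disjoint compressions on opposite sides.
\medskip

By $(*)$ they are $\bdd$-compressing disks at a component $\alpha$ with $|H\cap\alpha|=2$. Choose a collar $C$ of $\bdd N(\alpha)$ in $W$ that contains both disks and meets $S$ in the trace of the two surgeries. Put $V=N(\alpha)\cup C$. Then $H\cap V$ is a helicoid of the form (h1), whose own two $\bdd$-compressing disks lie in $C$ and miss $N(L)$.

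The collar contains c-disks for $S$ on both sides, so $S-C$ is incompressible in $W-C$. Suppose it has a boundary parallel strip as a component. Since $S$ is connected, this is an annulus with its boundary on $T=\bdd V$. The helicoid is parallel in $\OO$ to both annuli of $T-H$, so $H$ is isotopic to $T$, which is vertical. Otherwise (F2) makes $S-C$ a union of fibers or transverse to the fibers. Then $H$ is vertical or horizontal.

\medskip
{\bf Case 2:} Any two compressions of $S$ on opposite sides intersect.
\medskip

Choose disjoint arcs in the base of $W$, each with at least one end on $\pi(\bdd N(L))$, whose preimage $Q$ cuts $W$ into fibered solid tori. Their other ends may lie on the boundary or on mirrors. The components of $Q$ are strips. Each of the solid tori, which we call {\em pieces}, meets $\bdd N(L)$ in at least one annulus. Apply Lemma \ref{lem:cut}. Conclusion (b) must hold.

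The boundary of a piece is made up of strips lying in $Q$ or in $\bdd W$, and $S$ meets these in essential arcs and curves. If one of these strips contains an arc of $S$, then all of them do, as we see by following the arc around the boundary of the piece. Since $W$ is connected, there are two possibilities. Either $\bdd S=\emptyset$, and we may take $S\cap Q$ to be a union of fibers. Or $\bdd S\ne\emptyset$, $\OO$ is closed, and we may take $S$ to meet the boundary of each piece in curves transverse to the fibers.

\medskip
{\bf Claim 1:} Either $H$ is a union of fibers, or there is a fibered solid torus $V$ in the interior of $W$ with the following properties. Outside $V$, the surface $H$ is a union of fibers if $\bdd S=\emptyset$, and is transverse to the fibers if $\bdd S\neq\emptyset$. Inside $V$, each side of $H\cap V$ has a c-disk or, if $\bdd S\ne\emptyset$, a fibered $\bdd$-compressing disk.
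\medskip

A visible compression meets $Q$ only in circles that are inessential in $Q$. The (punctured) disks that these bound in $Q$ miss $S$. So by cut and paste the compression can be taken to lie in one piece. Conversely, a c-disk for the part of $S$ in a piece is a visible c-disk for $S$, because no circle of $S\cap Q$ is inessential in $S$.

Consider a piece containing no visible compression. By (F1), $S$ meets it in meridian disks and boundary parallel strips. If $\bdd S=\emptyset$, these are strips of slope $\varphi$, and can be made unions of fibers. If $\bdd S\ne\emptyset$, an outermost strip would give a visible $\bdd$-compressing disk along a fiber in $\bdd N(L)$. So there are only meridian disks, and these can be made transverse to the fibers.

Suppose there are no visible compressions. Since $S$ has c-disks, it is not transverse to the fibers, so $H$ is a union of fibers. Otherwise there are visible compressions on both sides. Those on opposite sides intersect, so all of them lie in a single piece. Let $V$ be this piece, slightly shrunk. This proves Claim 1.

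\medskip

Put $S_V=H\cap V$. A c-disk for $S_V$ is also a c-disk for $S$. For otherwise a component of $S-V$ would lie in a (punctured) disk in $S$, whereas each such component contains a circle fiber or meets $\bdd N(L)$. So $S_V$ has no disjoint c-disks on opposite sides.

\medskip
{\bf Claim 2:} If $\bdd S=\emptyset$, then $H$ is vertical.
\medskip

An outermost strip of $S_V$ has slope $\varphi$, so it misses the c-disks. We can make it a union of fibers and shrink $V$ to exclude it. So assume there is none. Apply Lemma \ref{lem:cut} to $S_V$ and one meridian disk of $V$. In conclusion (b), $S_V$ misses the meridian disk. As $\varphi\ne\mu$, this would force $\bdd S_V=\emptyset$ and put $H$ in a ball. So (a) holds. Every $\bdd$-compressing disk has a derived c-disk, which misses any c-disk disjoint from the original disk. Hence both compressions in (a) are $\bdd$-compressing disks. By Lemma \ref{lem:bands}, $H$ has the form (V2) or (V3).

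\medskip
{\bf Claim 3:} If $\bdd S\ne\emptyset$, then $S_V$ is a helicoid, so $H$ is horizontal.
\medskip

Let $\sigma\neq\varphi$ be the slope of $\bdd S_V$. Suppose first that $S_V$ has an outermost strip $R$, parallel into $T$ through $A$, say. Then $R$ has a fibered $\bdd$-compressing disk in $A$. Let $D\subset B$ be the compression given by Claim 1. By $(\dagger)$ and the hypothesis of Case 2, $D$ meets the first disk, so $D$ is incident to $R$. If $D$ is a $\bdd$-compressing disk, then $R$ is parallel into $T$ on both sides. Thus $S_V=R$ is a helicoid.

If $D$ is a c-disk, then $\sigma=\mu$. No other component of $S_V$ carries a c-disk, since it would miss both disks incident to $R$. These other components lie in the balls obtained from $V$ by removing a neighborhood of $D$ and of the region of parallelism of $R$. So they are meridian disks. Compressing $H$ along $D$ therefore produces a closed component that can be made transverse to the fibers. This component is $\pi_1$-injective, and it is not spherical because $\OO$ is irreducible. But it can be pushed into the handlebody $B$, whose fundamental group is virtually free. This is impossible.

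Now suppose there is no outermost strip. Passing to derived disks, we see that $S_V$ is strongly irreducible. We apply Lemma \ref{lem:cut} in $V$, choosing meridian disks so as to rule out (b). If $\sigma\ne\mu$, any one meridian disk will do, since its boundary meets $\bdd S_V$. If $\sigma=\mu$, use one meridian disk with boundary in each strip of $T-\bdd S_V$. Were $S_V$ disjoint from these, each curve of $\bdd S_V$ would bound a (punctured) disk on each side of $H$, parallel to a neighboring meridian disk. Each such curve would then be inessential in $S$. Its (punctured) disk in $S$ cannot contain a component of $S-V$, so every component of $S_V$ would be a (punctured) disk, which is absurd.

Thus (a) holds. As in Claim 2, both compressions are $\bdd$-compressing disks, and Lemma \ref{lem:bands} applies. Its conclusion (iii) is excluded by $(\dagger)$ and the hypothesis of Case 2. This proves Claim 3.

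\medskip

It remains to show that $d\le m$ when $H$ is horizontal. In both cases the two $\bdd$-compressing disks of the helicoid miss $N(L)$, and some component $\alpha'$ of $L$ lies outside $V$. Suppose $d>m$. By Lemma \ref{lem:rotate} the two disks can be made fibered while remaining disjoint. By $(\dagger)$ and $(*)$ we have $|H\cap\alpha'|=2$. But $|H\cap\alpha'|=2d$, so $d=1\le m$, a contradiction.
\end{proof}

The next corollary contains the strongly irreducible case of the theorems of \cite{BO} and \cite{ST}. It places no condition on the weights, and helicoids in it are understood topologically.

\begin{cor}\label{cor:lens}
Suppose a closed orbifold has a Heegaard surface $P$ that is an unpunctured torus or a four-punctured sphere, and that the meridian slopes $\mu_1,\mu_2$ of its sides are distinct. Let $H$ be a strongly irreducible Heegaard surface that does not lie in a ball. Then $H$ is isotopic to $P$, or to the union of a helicoid on one side of $P$ with meridian disks on the other. In the second case $\Delta(\mu_1,\mu_2)\le2$, and $H$ is a four-punctured sphere or a torus with at most two punctures.
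\end{cor}

\begin{proof}
Change the weight of every edge that meets $P$ to two. This affects neither the hypotheses nor the conclusion. The orbifold is now spherical, so it is irreducible. Choose a slope $\varphi$ with $\Delta(\varphi,\mu_i)\ge3$ for $i=1,2$. It defines a Seifert fibration in which the sides $V_1,V_2$ of $P$ are fibered solid tori, whose cores $f_1,f_2$ are the only exceptional fibers. All other fibers have weight one. Apply Theorem \ref{thm:main}.

Suppose $H$ has the form (V2). Then $H$ and a c-disk on each side miss $f_1$, so they can be pushed into $V_2$. By Lemma \ref{lem:cut}, $H$ can be isotoped off a meridian disk of $V_2$, and so into a ball. This is contrary to hypothesis.

In (V3) the helicoid lies at a fiber of multiplicity at most two. That fiber has $m=w=1$, so the helicoid is a strip and $H$ is isotopic to a union of fibers. In that case, and in (V1), $H$ compresses on both sides. So it separates $f_1$ from $f_2$ and is parallel to $P$.

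If $H$ is horizontal, then $m\ge d\ge3$ by Lemma \ref{lem:chi}. So the helicoid lies at $f_1$ or $f_2$, and the rest of $H$ consists of meridian disks of the other solid torus. The last sentence follows from (h1)--(h3).
\end{proof}

Together with thinning, the theorem also describes Heegaard surfaces that are not strongly irreducible. The following applies, for example, to Montesinos knots with three or more tangles.

\begin{cor}
Let $\OO$ be a closed irreducible Seifert fibered orbifold that is not a union of two balls and contains no closed surface transverse to the fibers. Every Heegaard surface of $\OO$ thins to a multiple Heegaard surface whose thin surfaces are unions of fibers and whose thick surfaces are vertical or horizontal.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:thin}. By (F2) the thin surfaces can be made unions of fibers, so they cut $\OO$ into irreducible Seifert fibered pieces. A thick surface with no c-disk on one side is parallel to a thin surface. To the others apply Lemma \ref{lem:ball} and Theorem \ref{thm:main}.
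\end{proof}

\section{Finite groups and Montesinos knots}

A finite group of orientation-preserving diffeomorphisms of $S^3$ is conjugate into $SO(4)$; see \cite{DL}. If its left or right projection to $SO(3)$ is cyclic or dihedral, then it preserves a Hopf fibration. Up to conjugacy in $O(4)$ there are eighteen other groups \cite[Chapter 4]{CS}. We use the names given there, and write $2\gT,2\gO,2\gI$ for the binary polyhedral groups of unit quaternions, with $2\gT=2\gO\cap2\gI$. Surfaces of the following kind also appear in \cite{WWZZ}.

\begin{lemma}\label{lem:eighteen}
If $G$ is one of the eighteen groups, then $S^3/G$ has a Heegaard surface $P$ that is a four-punctured sphere. The meridian slopes of its two sides are distinct.
\end{lemma}

\begin{proof}
We will exhibit a connected $G$-invariant graph $\Theta\subset S^3$, not a tree, whose exterior is a handlebody and whose edges lie on axes of rotations in $G$. In each case a subgroup of $G$ is transitive on the edges, and either reverses an edge or preserves a bipartition of the vertices. So $\Theta/G$ is an interval in the singular set, and $P=\bdd N(\Theta)/G$ is a Heegaard sphere with at most two punctures near each end of the interval. It has four punctures, since its preimage has positive genus. If the two meridian slopes were equal, the meridian disks would form a sphere with a cycle of $\Gamma$ on each side, contradicting the irreducibility of $S^3/G$.

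\begin{enumerate}
\item The seven groups $+\frac1{12}[\gT\times\gT]$, $\pm\frac1{12}[\gT\times\gT]$, $+\frac1{24}[\gO\times\gO]$, $+\frac1{24}[\gO\times\overline\gO]$, $\pm\frac1{24}[\gO\times\gO]$, $+\frac1{60}[\gI\times\gI]$ and $\pm\frac1{60}[\gI\times\gI]$ preserve $\{1,-1\}$. Take the half great circles from $1$ to $-1$ through the vertices of an invariant octahedron or icosahedron in the equator.

\item The group $+\frac1{60}[\gI\times\overline\gI]$ consists of the rotations of the regular $4$-simplex, and $\pm\frac1{60}[\gI\times\overline\gI]$ is its extension by $-1$. Join each vertex of the simplex to the centers of the cells that contain it.

\item For $\pm\frac13[\gT\times\gT]$ and $\pm\frac16[\gO\times\gO]$, take the edges of the $16$-cell with vertices $\pm1,\pm i,\pm j,\pm k$. For $\pm[\gI\times\gI]$, take the edges of the $600$-cell with vertex set $2\gI$.

\item For $\pm[\gT\times\gT]$, $\pm[\gT\times\gO]$, $\pm\frac12[\gO\times\gO]$ and $\pm[\gO\times\gO]$, join the nearest pairs of points of $2\gO$. This joins each vertex of the $24$-cell $2\gT$ to the centers of the six cells that contain it.

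\item For $\pm[\gT\times\gI]$ and $\pm[\gO\times\gI]$, join the nearest pairs of points of $2\gO\cdot2\gI$.
\end{enumerate}

In (1) the complement of $\Theta$ is the product of a punctured sphere and a line. In (2), (3) and (4), $\Theta$ is spanned by two of the four types of vertices in a barycentric subdivision. Its exterior is a neighborhood of the graph spanned by the other two types.

Consider (5). Right multiplication by $2\gI$ divides the centers of the cells of the $600$-cell into five orbits. Left multiplication permutes these as $\gI$ permutes the cosets of $\gT$. The set $2\gO\cdot2\gI$ is the union of $2\gI$ and the orbit $X$ preserved by $\gT$. So $\Theta$ joins the center of each dodecahedron of the dual $120$-cell to its four vertices in $X$, and $\pm[\gT\times\gI]$ is transitive on these edges. The rotation of order five that preserves a pentagonal face permutes the five orbits cyclically, so each face has exactly one vertex in $X$. The complement of $\Theta$ retracts radially onto the $2$-skeleton of the $120$-cell with $X$ removed. It then retracts onto the edges that miss $X$. Thus the exterior of $\Theta$ is irreducible and has free fundamental group, so it is a handlebody.
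\end{proof}

\begin{thm}\label{thm:sphere}
Let $G\subset SO(4)$ be finite. Every Heegaard surface of $S^3/G$ thins to a single Heegaard surface that is strongly irreducible or is a sphere with at most three punctures. A strongly irreducible Heegaard surface $H$ of $S^3/G$ satisfies one of the following, after an isotopy.
\begin{itemize}
\item $G$ has a fixed point, $H$ lies in a ball, and $H$ is a four-punctured sphere or a torus with at most two punctures.
\item $G$ preserves a Hopf fibration, and in the induced fibration $H$ is vertical, or horizontal with $d\le m$.
\item $G$ is one of the eighteen groups, and $H$ is the sphere $P$ of Lemma \ref{lem:eighteen} or the union of a helicoid on one side of $P$ with a meridian disk on the other.
\end{itemize}
In every case the preimage of $H$ in $S^3$ has genus at most $|G|+1$.
\end{thm}

\begin{proof}
The orbifold $S^3/G$ is irreducible, and by the equivariant loop theorem each of its closed incompressible surfaces is spherical. So the multiple Heegaard surface of Theorem \ref{thm:thin} has no thin surface. Its one thick surface is strongly irreducible, unless one of its sides is a ball.

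Let $H$ be strongly irreducible. If it lies in a ball, Lemma \ref{lem:ball} applies, and $G$ has a fixed point because $S^3/G$ is a union of two balls. Otherwise use Theorem \ref{thm:main} if $G$ preserves a Hopf fibration, and Lemma \ref{lem:eighteen} and Corollary \ref{cor:lens} if it does not.

A four-punctured sphere or a torus with at most two punctures has $\chi>-2$, whatever the weights. In the fibered case the base is a quotient of $S^2$, so $\chi(\Omega)>0$, and Lemma \ref{lem:chi} gives $\chi(H)\ge-2$. The preimage of $H$ is connected and has Euler characteristic $|G|\chi(H)$. So its genus is at most $|G|+1$.
\end{proof}

The bound is sharp. If $G$ is not cyclic and acts freely, then $S^3/G$ has Heegaard genus two, so every invariant Heegaard splitting of $S^3$ has genus at least $|G|+1$.

Finally, let $K$ be a Montesinos knot with three rational tangles, of denominators $p_1,p_2,p_3\ge2$. When $K$ is given weight two, $(S^3,K)$ is an irreducible Seifert fibered orbifold. Its base is a mirrored triangle whose corners carry fibers of multiplicities $p_1,p_2,p_3$, and every fiber has weight one. The double branched cover is not a lens space, so $K$ is neither trivial nor $2$-bridge.

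\begin{cor}\label{cor:mont}
Let $Q$ be a bridge surface, of any genus, for such a knot $K$. Then one of the following holds.
\begin{itemize}
\item $Q$ is stabilized, meridionally stabilized or perturbed, or $K$ is removable.
\item $Q$ is a vertical $3$-bridge sphere, of the form {\rm (V2)}.
\item Some $p_i=2$, and $Q$ is a vertical $1$-bridge torus, of the form {\rm (V3)}.
\item $Q$ is a horizontal $1$-bridge surface, with its helicoid at one of the three exceptional fibers.
\end{itemize}
In particular, every bridge sphere for $K$ with more than three bridges is perturbed.
\end{cor}

\begin{proof}
The exterior of $K$ contains no closed essential surface \cite{Oe}, and therefore no essential meridional surface \cite[Theorem 2.0.3]{CGLS}. By Theorem \ref{thm:tomova} we may assume that $Q$ is strongly irreducible. It does not lie in a ball, since $K$ is nontrivial. Apply Theorem \ref{thm:main}.

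A surface transverse to the fibers misses $K$. So if $Q$ is horizontal, its helicoid has the form (h2) and $Q$ meets $K$ twice. The helicoid lies at an exceptional fiber because $m\ge d\ge2$. A surface of the form (V1), or of the form (V3) with a helicoid (h1) or (h2), misses $K$ or is a $2$-bridge sphere. Neither is possible. The form (V3) with a helicoid (h3) is the third alternative.

Suppose $Q$ has the form (V2). Cutting the two handlebodies along the c-disks described in Section \ref{sec:standard} shows that each component of $\Omega-(\Lambda\cup\lambda)$ is the base of a fibered solid torus. So each contains at most one corner. As $Q$ is connected, $\Lambda$ has at most two components. Since there are three corners, $\Lambda$ must consist of two arcs, joined by $\lambda$. If $\lambda$ lies in a mirror, then $Q$ is a sphere with six punctures.

Otherwise $Q$ is a sphere with eight punctures. There are four regions, and one contains no corner. By the symmetry of (V2), we may assume that its solid torus $U$ is one of the two joined by the tube. Since $U$ has multiplicity one, it contains a bridge disk whose arc in $\bdd U$ crosses a circle fiber just once. This bridge disk meets the dual disk in one point. Slide the dual disk along the arc and over the puncture at its end. The result is a once-punctured disk, whose boundary separates three punctures from five and which misses the bridge disk. Together with the frontier of the bridge disk, it contradicts strong irreducibility.

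A bridge sphere cannot be stabilized or meridionally stabilized, and $K$ cannot be removable with respect to it, since each of these requires positive genus. The last statement follows.
\end{proof}

\begin{thebibliography}{WWZZ}

\bibitem[Ba]{Ba} D. Bachman, {\em Normalizing topologically minimal surfaces I: global to local index}, arXiv:1210.4573.

\bibitem[BDS]{BDS} D. Bachman, R. Derby-Talbot and E. Sedgwick, {\em Heegaard structure respects complicated JSJ decompositions}, Math. Ann. 365 (2016).

\bibitem[BSS]{BSS} D. Bachman, S. Schleimer and E. Sedgwick, {\em Sweepouts of amalgamated 3-manifolds}, Algebr. Geom. Topol. 6 (2006).

\bibitem[BMP]{BMP} M. Boileau, S. Maillot and J. Porti, {\em Three-dimensional orbifolds and their geometric structures}, Panoramas et Synth\`eses 15, Soc. Math. France, 2003.

\bibitem[BoO]{BoO} M. Boileau and J.-P. Otal, {\em Scindements de Heegaard et groupe des hom\'eotopies des petites vari\'et\'es de Seifert}, Invent. Math. 106 (1991).

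\bibitem[BO]{BO} F. Bonahon and J.-P. Otal, {\em Scindements de Heegaard des espaces lenticulaires}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem[BS]{BS} F. Bonahon and L. Siebenmann, {\em The characteristic toric splitting of irreducible compact 3-orbifolds}, Math. Ann. 278 (1987).

\bibitem[CS]{CS} J. H. Conway and D. A. Smith, {\em On quaternions and octonions}, A K Peters, 2003.

\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, {\em Dehn surgery on knots}, Ann. of Math. 125 (1987).

\bibitem[DL]{DL} J. Dinkelbach and B. Leeb, {\em Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. 13 (2009).

\bibitem[HS]{HS} C. Hayashi and K. Shimokawa, {\em Heegaard splittings of the trivial knot}, J. Knot Theory Ramifications 7 (1998).

\bibitem[Ja]{Ja} Y. Jang, {\em Classification of 3-bridge spheres of 3-bridge arborescent links}, arXiv:1107.1112.

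\bibitem[Jo]{Jo} J. Johnson, {\em Horizontal Heegaard splittings of Seifert fibered spaces}, arXiv:0802.0856.

\bibitem[MS]{MS} Y. Moriah and J. Schultens, {\em Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal}, Topology 37 (1998).

\bibitem[Oe]{Oe} U. Oertel, {\em Closed incompressible surfaces in complements of star links}, Pacific J. Math. 111 (1984).

\bibitem[Ot]{Ot} J.-P. Otal, {\em Pr\'esentations en ponts des n{\oe}uds rationnels}, in Low-dimensional topology, London Math. Soc. Lecture Note Ser. 95, 1985.

\bibitem[Oz]{Oz} M. Ozawa, {\em Non-minimal bridge positions of torus knots are stabilized}, arXiv:1006.1026.

\bibitem[Pe]{Pe} S. Penzavalle, {\em Heegaard splittings of Seifert manifolds without an orientable base space}, arXiv:math/0611858.

\bibitem[Ri]{Ri} Y. Rieck, {\em A proof of Waldhausen's uniqueness of splittings of $S^3$ (after Rubinstein and Scharlemann)}, Geom. Topol. Monogr. 12 (2007).

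\bibitem[RS]{RS} H. Rubinstein and M. Scharlemann, {\em Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology 35 (1996).

\bibitem[ST]{ST} M. Scharlemann and M. Tomova, {\em Uniqueness of bridge surfaces for 2-bridge knots}, Math. Proc. Cambridge Philos. Soc. 144 (2008).

\bibitem[Se]{Se} E. Sedgwick, {\em The irreducibility of Heegaard splittings of Seifert fibered spaces}, Pacific J. Math. 190 (1999).

\bibitem[Ta]{Ta} S. A. Taylor, {\em Equivariant Heegaard genus of reducible 3-manifolds}, arXiv:2006.07198.

\bibitem[TT1]{TT1} S. A. Taylor and M. Tomova, {\em Heegaard surfaces for certain graphs in compressionbodies}, Rev. Mat. Complut. 25 (2012).

\bibitem[TT2]{TT2} S. A. Taylor and M. Tomova, {\em Thin position for knots, links, and graphs in 3-manifolds}, Algebr. Geom. Topol. 18 (2018).

\bibitem[To]{To} M. Tomova, {\em Thin position for knots in a 3-manifold}, J. London Math. Soc. 80 (2009).

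\bibitem[Wa]{Wa} F. Waldhausen, {\em Heegaard-Zerlegungen der 3-Sph\"are}, Topology 7 (1968).

\bibitem[WWZZ]{WWZZ} C. Wang, S. Wang, Y. Zhang and B. Zimmermann, {\em Embedding surfaces into $S^3$ with maximum symmetry}, Groups Geom. Dyn. 9 (2015).

\bibitem[Zi]{Zi} B. Zimmermann, {\em Genus actions of finite groups on 3-manifolds}, Michigan Math. J. 43 (1996).

\bibitem[Zu]{Zu} A. Zupan, {\em Uniqueness of higher genus bridge surfaces for torus knots}, arXiv:1305.7487.

\end{thebibliography}

\end{document}
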